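\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{{\rm e}}

\begin{document}

\title{Stable cycles and robust chaos in the non-invertible border-collision normal form, with a classification for the boost converter.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fatoyinbo and Simpson charted the non-invertible, two-dimensional border-collision normal form numerically, and found that the border collision of a standard boost converter only mimicked period-doubling. We classify this bifurcation rigorously, through closed-form inequalities, for all circuits in the non-invertible regime with $T^2\le4LC$. A stable period-two orbit meets supercritical doubling, subcritical doubling, or an immediate transition to robust chaos. The third outcome always occurs when the capacitance is large, and the number of components of the attractor is then unbounded. The proof uses a new criterion for chaos that holds right up to the stability boundary of the doubled orbit. We also show that, on either side of the bifurcation, the normal form has a stable periodic solution for some choice of traces exactly when one of its determinants has modulus less than one. This gives stable cycles in a regime where simulations had suggested that all attractors are chaotic.
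\end{abstract}

\section{Introduction}

A clocked switching circuit is naturally studied by sampling its state once per clock cycle. The resulting map is piecewise-smooth. When a fixed point reaches the boundary between two pieces, the nearby dynamics is governed to leading order by the border-collision normal form \cite{NuYo92,Si16},
\begin{equation}
f_\xi(x,y)=\begin{cases}
f_L(x,y)=(\tau_Lx+y+\mu,\,-\delta_Lx),&x\le0,\\
f_R(x,y)=(\tau_Rx+y+\mu,\,-\delta_Rx),&x\ge0,
\end{cases}
\label{eq:bcnf}
\end{equation}
where $\xi=(\tau_L,\delta_L,\tau_R,\delta_R)$. Switching often makes the map non-invertible, and one may then take $\delta_R<0<\delta_L$.

Fatoyinbo and Simpson \cite{FaSi23} surveyed this case by dividing the quadrant of pairs $(\delta_L,\delta_R)$ according to the stable periodic solutions seen as the traces vary. They drew two conclusions from numerical evidence. The first is that, for $\mu<0$, all attractors appear to be chaotic in their subset (iv), given by $\delta_L>1$ and $\delta_L\delta_R^2>1$. The second concerns Deane's boost converter \cite{De92}: over the range of circuits they explored, the border collision of the period-two orbit always acted as a supercritical or subcritical period-doubling.

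Ghosh, McLachlan and Simpson have since proved robust chaos for part of the non-invertible family with two saddle fixed points \cite{GhMc23}, and explored it by renormalisation and numerics \cite{GhMc24}. Simpson and Glendinning \cite{SiGl24} showed that such chaos can survive higher-order terms, and verified this for a converter model. For the boost converter, Chan and Tse \cite{ChTs97} saw in simulations that a route they described as quasi-periodic can replace period-doubling. Border collisions in switching circuits were studied in \cite{BaRa00}, and horseshoes for the boost converter were found in \cite{DaMa05}. We know of no earlier classification of the converter's border collision over its parameter space.

Here we replace both conclusions of \cite{FaSi23} by theorems, and each has to be amended. Theorem \ref{th:det} determines exactly which determinants permit stable periodic solutions, and these include the whole part of subset (iv) with $\delta_R>-1$. Our main result, Theorem \ref{th:boost}, classifies the bifurcation of the converter. Besides the two kinds of doubling there is a direct transition to chaos. It is proved for the full nonlinear model, and it is the outcome for every sufficiently large capacitance.

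In \S\ref{sec:nf} we fix notation and state Theorem \ref{th:det}. We treat $\mu<0$ in \S\ref{sec:neg} and $\mu>0$ in \S\ref{sec:pos}, where the criterion for chaos is proved. The converter is analysed in \S\ref{sec:boost}, and \S\ref{sec:disc} lists what remains open. Some estimates are deferred to Appendix \ref{sec:app}.

\section{Border collisions and low-period solutions}
\label{sec:nf}

\subsection{Reduction to the normal form}

Consider a continuous planar map with two $C^2$ pieces that meet where the first coordinate vanishes, and with a fixed point at the origin at parameter value zero. Let $(a_{12},a_{22})$ and $(b_1,b_2)$ be its derivatives there with respect to the second coordinate and the parameter. Suppose
\begin{equation}
a_{12}\ne0,\qquad c=(1-a_{22})b_1+a_{12}b_2\ne0.
\label{eq:nondeg}
\end{equation}
Then an affine change of variables gives \eqref{eq:bcnf} plus quadratic error terms \cite[\S2.1]{FaSi23}. Here $\mu$ is $c$ times the parameter, and $\xi$ lists the traces and determinants of the two Jacobian matrices.

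If we divide $(x,y)$ by $|\mu|$ and let $\mu\to0$, each piece converges in $C^1$ on compact sets to the corresponding piece of \eqref{eq:bcnf} with $\mu=\pm1$. So hyperbolic periodic solutions that avoid $x=0$ persist for small $\mu$. We call a periodic solution \emph{stable} if it avoids $x=0$ and both multipliers lie inside the unit circle.

A \emph{trapping region} for a map $f$ is a non-empty compact set $N$ with $f(N)\subset{\rm int}\,N$, and its \emph{attractor} is $\cA=\bigcap_nf^n(N)$. Every neighbourhood of $\cA$ contains a trapping region for $\cA$, and trapping regions survive small perturbations. We call $\cA$ \emph{chaotic} if there exist $c_0>0$ and $\rho>1$ such that, at each point of $\cA$ and for some unit vector, the one-sided directional derivative of $f^n$ has norm at least $c_0\rho^n$ for all $n$. Every orbit in $\cA$ then has a positive Lyapunov exponent.

\subsection{Periodic solutions}

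For $Z\in\{L,R\}$ let $A_Z$ be the Jacobian matrix of $f_Z$, with characteristic polynomial $\chi_Z(z)=z^2-\tau_Zz+\delta_Z$. The fixed point of $f_Z$ has $x=\mu/\chi_Z(1)$. Put
\begin{equation}
\alpha_\pm=\det({\rm Id}\pm A_RA_L)=(1\mp\delta_L)(1\mp\delta_R)\pm\tau_L\tau_R.
\label{eq:alpha}
\end{equation}
The $LR$-cycle (period two) has $x$-values
\begin{equation}
x_L=\frac{\mu\chi_R(-1)}{\alpha_-},\qquad x_R=\frac{\mu\chi_L(-1)}{\alpha_-}.
\label{eq:LR}
\end{equation}
It is a solution of \eqref{eq:bcnf} when $x_L<0<x_R$. If also $|\delta_L\delta_R|<1$, it is stable exactly when $\alpha_+>0$ and $\alpha_->0$.

\begin{theorem}
\label{th:det}
Let $\delta_R<0<\delta_L$ and $\mu\ne0$. There exist $\tau_L,\tau_R$ for which \eqref{eq:bcnf} has a stable periodic solution if and only if $\min(\delta_L,|\delta_R|)<1$.
\end{theorem}

The condition is necessary because the product of the multipliers is a product of $\delta_L$'s and $\delta_R$'s. If $\mu<0$ and $\delta_L<1$, then $\tau_L=0$ gives a stable fixed point. So does $\tau_R=0$ if $\mu>0$ and $|\delta_R|<1$. If $\mu<0$ and $|\delta_R|<1=\delta_L$, then $\tau_L=-3$ and $\tau_R=-(1+\delta_R)/3$ give $\alpha_\pm=1+\delta_R>0$ and $x_L<0<x_R$, hence a stable $LR$-cycle. The two remaining cases are Propositions \ref{pr:neg} and \ref{pr:pos}.

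\section{The dynamics for $\mu<0$}
\label{sec:neg}

In this section $\mu=-1$. Stable cycles are known to accumulate at \emph{subsumed homoclinic connections}, where a branch of an unstable manifold lies inside a stable manifold \cite{SiTu17,Si19}. We show that such a connection can be written down explicitly for every relevant pair of determinants.

\begin{proposition}
\label{pr:neg}
Let $\delta_L>1$ and $-1<\delta_R<0$, and put $\lambda_*=\frac{\delta_L-\delta_R}{\delta_L-1}$ and $\sigma_*=-\delta_R/\lambda_*$. For every sufficiently large $k$ there are traces for which \eqref{eq:bcnf} has a stable $L^2R^k$-cycle. They converge to $(\tau_L,\tau_R)=(-1-\sigma_*,\lambda_*-\sigma_*)$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Write $\tau_R=\lambda-\sigma$, where $\sigma=-\delta_R/\lambda$ and $\lambda$ is near $\lambda_*>1$. Let $\ell=1/(1+\sigma)$ and $x^*=\ell/(\lambda-1)$. The functions
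\[
\zeta=y+\lambda x-\tfrac{\lambda}{\lambda-1},\qquad \eta=y-\sigma x-\sigma\ell
\]
satisfy $\zeta\circ f_R=\lambda\zeta$, $\eta\circ f_R=-\sigma\eta$, and $x=x^*+(\zeta-\eta)/(\lambda+\sigma)$. Define a coordinate $t$ by $\zeta=-(\lambda+\sigma)(t+x^*)$. The unstable line $\eta=0$ then consists of the points $Z(t)=(-t,\sigma(\ell-t))$.

As local parameters in place of the traces, take
\[
e=\tau_L+\sigma+1,\qquad j=(\delta_L-1)\lambda-\delta_L+\delta_R.
\]
Both vanish at the limit point in the statement. We have $f_L(Z(t))=((1-e)t-\ell,\,\delta_Lt)$. Applying $f_L$ once more shows that $f_L^2$ sends the point with coordinates $(t,\eta)$ to the point with
\[
\zeta=\Gamma_0+\Gamma_1t+\Gamma_2\eta,\qquad \eta=\Gamma_3+\Gamma_4t+\Gamma_5\eta,
\]
where the $\Gamma_i$ are smooth in the parameters and
\[
\Gamma_0=\ell\Big(\frac{j}{\lambda-1}-\lambda e\Big),\qquad
\Gamma_1=j+\big(\lambda(2+\sigma)+\delta_L\big)e-\lambda e^2.
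\]
The map $(j,e)\mapsto(\Gamma_0,\Gamma_1)$ fixes the origin and has positive Jacobian there. So we may set $\Gamma_1=0$ and use $\Gamma_0$ as a small free parameter.

The map $f_R^k\circ f_L^2$ fixes a point $z_0$ with $t=\ell/2$ provided
\[
\Gamma_0=-\frac{(\lambda+\sigma)(\ell/2+x^*)}{\lambda^k}-\Gamma_2\eta_k,\qquad
\eta_k=\frac{(-\sigma)^k(\Gamma_3+\Gamma_4\ell/2)}{1-(-\sigma)^k\Gamma_5}.
\]
The right side of the first equation is continuous in $\Gamma_0$ and tends uniformly to zero. By the intermediate value theorem there is a solution for each large $k$, and it tends to zero. The Jacobian matrix of $f_R^k\circ f_L^2$ has trace $(-\sigma)^k\Gamma_5$ and determinant $\delta_L^2\delta_R^k$, so both multipliers tend to zero.

It remains to check the itinerary. As $k\to\infty$ we have $z_0\to Z(\ell/2)$, and the $x$-values of $z_0$ and $f_L(z_0)$ both tend to $-\ell/2<0$. The point $z_2=f_L^2(z_0)$ tends to the point on $\zeta=0$ with $x=(1+\sigma)x^*/2$. Hence $|\eta(z_2)|/(\lambda+\sigma)<x^*/2$ for large $k$. For $0\le i<k$ the $x$-value of $f_R^i(z_2)$ is
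\[
x^*-\lambda^{i-k}\Big(x^*+\frac\ell2\Big)-\frac{(-\sigma)^i\eta(z_2)}{\lambda+\sigma}.
\]
For $i\le k/2$ this exceeds $x^*/2-o(1)$. For $i>k/2$ it is at least $x^*-(x^*+\ell/2)/\lambda-o(1)=\ell/(2\lambda)-o(1)$. So all $k$ of these points have $x>0$.
\end{proof}

For example, $(\delta_L,\delta_R)=(2,-\frac45)$ lies in subset (iv) of \cite{FaSi23}, yet open regions with stable cycles accumulate at $(\tau_L,\tau_R)=(-\frac97,\frac{88}{35})$. The trace of the return map is exponentially sensitive to $\Gamma_1$, so these regions are easily missed on a grid.

\section{The dynamics for $\mu>0$}
\label{sec:pos}

In this section $\mu=1$.

\subsection{Period-incrementing}

The following result completes the proof of Theorem \ref{th:det}. It confirms the boundaries $\delta_L^{p-1}\delta_R=-1$ identified in \cite{FaSi23}, by checking that the cycles have the right itinerary.

\begin{proposition}
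\label{pr:pos}
Let $p\ge2$, $\delta_L>0$ and $-1<\delta_L^{p-1}\delta_R<0$. Then \eqref{eq:bcnf} has a stable $L^{p-1}R$-cycle for some traces.
\end{proposition}

\begin{proof}
Put $\tau_L=2\sqrt{\delta_L}\cos\theta$ and $U_i=\delta_L^{(i-1)/2}\sin(i\theta)/\sin\theta$. The matrix $M=A_L^{p-1}A_R$ has
\[
M_{11}=\tau_RU_p-\delta_RU_{p-1},\qquad M_{12}=U_p,\qquad M_{22}=-\delta_LU_{p-1}.
\]
As $\theta\to\pi/p$, $U_p$ tends to zero while $U_1,\dots,U_{p-1}$ have positive limits. Take $\tau_R=K/U_p$, with $K\ne0$ fixed so that the limiting trace of $M$ has modulus less than $1+\det M$. The eigenvalues of $M$ then lie inside the unit circle. Let $\theta$ approach $\pi/p$ from the side on which $\tau_R\to-\infty$.

Let $x_0,\dots,x_{p-1}$ be the $x$-values of the cycle, starting with the point to which $f_R$ is applied. By Cramer's rule,
\[
\det({\rm Id}-M)\,x_0=(1+\delta_LU_{p-1})(U_1+\dots+U_p)+O(U_p),
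\]
so $x_0$ has a positive limit. Consequently $x_i=U_ix_1+O(1)$ for $1\le i<p$. Substituting into $x_1=\tau_Rx_0-\delta_Lx_{p-1}+1$ gives $(1+\delta_LU_{p-1})x_1=\tau_Rx_0+O(1)$. Hence $x_1,\dots,x_{p-1}\to-\infty$, as required.
\end{proof}

\subsection{Robust chaos with two saddles}

Whenever $-1<\delta_R<0$ and $\chi_R(-1)<0$, we write the eigenvalues of $A_R$ as $-\lambda$ and $\sigma$, with $0<\sigma<1<\lambda$. Let
\[
\Xi=\{\xi\mid 0<\delta_L<1,\ -1<\delta_R<0,\ \tau_L>1+\delta_L,\ \tau_R<-(1+\delta_R)\}.
\]
For $\xi\in\Xi$ we write the eigenvalues of $A_L$ as $\Lambda$ and $\Sigma$, with $0<\Sigma<1<\Lambda$.

The cone condition of \cite{GhMc23} requires $\tau_R^2+\delta_R^2>1$. This fails near the boundary $\tau_R=-(1+\delta_R)$, which is where we need it. We use an indefinite quadratic form instead, a device due to Lewowicz \cite{Le80}.

\begin{lemma}
\label{le:form}
Let $\xi\in\Xi$ with $\delta_L+\delta_R\ge0$. There is an indefinite quadratic form $\cQ$ such that $\cQ(A_Zw)-\cQ(w)$ is positive definite for both $Z=L$ and $Z=R$.
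\end{lemma}

\begin{proof}
Choose a basis in which $A_R={\rm diag}(-\lambda,\sigma)$, and write $A_L=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$. Let $\cQ(w)=Kw_1^2-w_2^2$. The claim for $A_R$ holds for every $K>0$.

We have $a+d=\tau_L>1+\delta_L$ and $-\lambda a+\sigma d={\rm tr}(A_RA_L)=\tau_L\tau_R-\delta_L-\delta_R$. Therefore
\[
a-d=\frac{\tau_L(\lambda-\sigma)+2(\delta_L+\delta_R)}{\lambda+\sigma}
>(1+\delta_L)\frac{1-|\delta_R|}{1+|\delta_R|}\ge1-\delta_L.
\]
In particular $a>\max(1,|d|)$. Let $\Theta=a^2+d^2-1-\delta_L^2$. Since $ad-bc=\delta_L$,
\[
\Theta\pm2bc=(a\pm d)^2-(1\pm\delta_L)^2>0.
\]
The form $\cQ(A_Lw)-\cQ(w)$ has matrix
\[
\begin{bmatrix}K(a^2-1)-c^2&Kab-cd\\Kab-cd&Kb^2+1-d^2\end{bmatrix},
\]
with determinant $-b^2K^2+\Theta K-c^2$. If $b=0$, the matrix is positive definite for large $K$. If $b\ne0$, take $K=\Theta/(2b^2)$. The determinant is then $\Theta^2/(4b^2)-c^2>0$, and the lower right entry is $(a^2-d^2+1-\delta_L^2)/2>0$.
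\end{proof}

By continuity there is $\rho>1$ such that
\begin{equation}
\cQ(Mw)\ge\rho^2\cQ(w)\quad\text{whenever $\cQ(w)>0$ and $M$ is close to $A_L$ or $A_R$.}
\label{eq:grow}
\end{equation}
One-sided directional derivatives obey the chain rule, and each step applies the Jacobian matrix of one of the pieces. So under the hypotheses of Lemma \ref{le:form} every attractor is chaotic, also after a $C^1$-small perturbation of the pieces. The hypothesis $\delta_L+\delta_R\ge0$ is sharp. Indeed $\alpha_+=-2(\delta_L+\delta_R)$ at $(\tau_L,\tau_R)=(1+\delta_L,-1-\delta_R)$, so if $\delta_L+\delta_R<0$ there is a stable $LR$-cycle at nearby points of $\Xi$ (compare \cite{GhMc24}).

The next lemma is a variant of the trapping triangle of \cite{GhMc23}.

\begin{lemma}
\label{le:trap}
Let $\xi\in\Xi$ and $\nu=\max(\Sigma,\sigma)$. Then $f_\xi$ has a trapping region if
\begin{equation}
(\Lambda-1)(\delta_R-\Lambda\tau_R)<\Lambda^2(1-\nu).
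\label{eq:trap}
\end{equation}
When $\sigma\ge\Sigma$, this condition is equivalent to $(\Lambda-1)(\lambda-1)<1$.
\end{lemma}

\begin{proof}
Let $m=y+\nu x$ and $\zeta=y+\Lambda x+\frac{\Lambda}{\Lambda-1}$. For small $\varepsilon>0$ consider the triangle
\[
N=\big\{y\ge-\varepsilon,\ m\le\tfrac{\nu}{1-\nu}+\varepsilon,\ \zeta\ge\varepsilon\big\}.
\]
We check that the image of any point of $N$ satisfies the three inequalities strictly. Every image has $y\ge0$. Next, $m\circ f_Z=\nu(m+1)-\chi_Z(\nu)x$ and $\chi_L(\nu)\le0\le\chi_R(\nu)$, so $m\circ f_\xi\le\nu(m+1)$. Finally,
\[
\zeta\circ f_L=\Lambda\zeta,\qquad
\zeta\circ f_R=\Lambda y-(\delta_R-\Lambda\tau_R)x+\tfrac{\Lambda^2}{\Lambda-1}.
\]
On $N$ we have $x\le\frac1{1-\nu}+O(\varepsilon)$, so \eqref{eq:trap} gives $\zeta\circ f_R>\varepsilon$ on $N\cap\{x\ge0\}$.

For $\nu=\sigma$, substituting $\delta_R-\Lambda\tau_R=\lambda(\Lambda-\sigma)-\Lambda\sigma$ turns \eqref{eq:trap} into $(\Lambda-1)\lambda<\Lambda$.
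\end{proof}

\subsection{Beyond the stability boundary of the $LR$-cycle}

We use the renormalisation of \cite{GhSi22,GhMc24}. Let
\[
\cR(\xi)=(\tau_R^2-2\delta_R,\ \delta_R^2,\ \tau_L\tau_R-\delta_L-\delta_R,\ \delta_L\delta_R),\qquad
h(x,y)=\frac{(x,\ \delta_Rx+\tau_Ry-\delta_R)}{\chi_R(-1)}.
\]
If $\chi_R(-1)<0$, substitution gives $h\circ f_R\circ f_\xi=f_{\cR(\xi)}\circ h$. The left and right matrices of $\cR(\xi)$ are conjugate, via ${\rm D}h$, to $A_R^2$ and $A_RA_L$. Tildes will denote quantities belonging to $\cR(\xi)$.

\begin{lemma}
\label{le:lift}
Let $-1<\delta_R<0<\delta_L$ and $\chi_R(-1)<0$. Let $\cA$ be an attractor of $f_{\cR(\xi)}$, and put $\cA_0=h^{-1}(\cA)$ and $\cA_1=f_\xi(\cA_0)$. Then $\cA_1\subset\{x>0\}$, the sets $\cA_0$ and $\cA_1$ are disjoint, and $\cA_0\cup\cA_1$ is an attractor of $f_\xi$.
\end{lemma}

\begin{proof}
Let $\tilde\zeta=\tilde y+\lambda^2\tilde x+\frac{\lambda^2}{\lambda^2-1}$. Points with $\tilde y\ge0$ and $\tilde\zeta<0$ have $\tilde x<0$. They map to points of the same kind with $\tilde\zeta$ multiplied by $\lambda^2$, so their orbits are unbounded. The set $\cA$ lies in $\tilde y\ge0$ and has a neighbourhood of bounded orbits. Hence $\tilde\zeta>0$ on $\cA$.

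It follows that on $\cA$ we have
\[
\tilde y+\lambda\sigma\tilde x=\tfrac\sigma\lambda(\tilde y+\lambda^2\tilde x)+\big(1-\tfrac\sigma\lambda\big)\tilde y>-\tfrac{\lambda\sigma}{\lambda^2-1}.
\]
Inverting $h$, we find that on $\cA_0$,
\[
(\lambda-\sigma)y=(\lambda-1)(1+\sigma)(\tilde y+\lambda\sigma\tilde x)+\lambda\sigma
>\lambda\sigma\Big(1-\frac{1+\sigma}{1+\lambda}\Big)>0.
\]
Since $f_R(\cA_1)=\cA_0$ and $\delta_R<0$, this gives $x>0$ on $\cA_1$. Thus $f_\xi^2=h^{-1}\circ f_{\cR(\xi)}\circ h$ near $\cA_0$. A small trapping region for $\cA_0$ under $f_\xi^2$, together with a small compact neighbourhood of its image under $f_\xi$, is a trapping region for $\cA_0\cup\cA_1$.

Finally, composition with $f_R$ acts on affine functions with eigenvalues $1,-\lambda,\sigma$. The function $\tilde\zeta\circ h$ is multiplied by $\lambda^2$ under $f_R^2$, hence by $-\lambda$ under $f_R$. It is positive on $\cA_0$, and so negative on $\cA_1$.
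\end{proof}

\begin{theorem}
\label{th:chaos}
Suppose $0<\delta_L\le-\delta_R<1$, $\chi_R(-1)<0$ and $\alpha_+<0$. Let $-\tilde\lambda$ be the negative eigenvalue of $A_RA_L$.
\begin{enumerate}
\item[(i)] If $\chi_L(\sigma)\ge0$ and $(\lambda^2-1)(\tilde\lambda-1)<1$, then $f_\xi$ has a chaotic attractor.
\item[(ii)] Given $n\ge1$, if $\xi$ is sufficiently close to $(2,1,0,-1)$, then $f_\xi$ has a chaotic attractor with at least $2^n$ connected components.
\end{enumerate}
Both conclusions hold, for small $\mu>0$, for any map with normal form $f_\xi$.
\end{theorem}

\begin{proof}
The left eigenvalues of $\cR(\xi)$ are $\lambda^2$ and $\sigma^2$, and $\tilde\chi_R(-1)=\alpha_+<0$. So $\cR(\xi)\in\Xi$. Also $\tilde\delta_L+\tilde\delta_R=\delta_R(\delta_L+\delta_R)\ge0$, so Lemma \ref{le:form} applies to $\cR(\xi)$.

Suppose $f_{\cR(\xi)}$ has an attractor, and lift it by Lemma \ref{le:lift}. For small $\mu>0$ the rescaled nonlinear map has the same trapping region as $f_\xi$. Near $\cA_0$ its second iterate has two pieces, with Jacobian matrices close to $A_R^2$ and $A_RA_L$. Near $\cA_1$ the map is a local diffeomorphism. By \eqref{eq:grow} its attractor is chaotic, as is that of $f_\xi$. It remains to produce the attractors of $f_{\cR(\xi)}$.

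(i) Expanding gives $\tilde\chi_R(\sigma^2)=\tau_R\,\sigma\chi_L(\sigma)\le0$, so $\tilde\sigma\ge\sigma^2=\tilde\Sigma$. Hence Lemma \ref{le:trap} applies to $\cR(\xi)$.

(ii) We claim that $\cR^j(\xi)\in\Xi$ for all $j\ge1$. Suppose this holds for some $j$. Only the condition on the right trace of $\cR^{j+1}(\xi)$ needs checking. The right matrix has determinant in $(-1,0)$. Its positive eigenvalue is less than $1$, because $\alpha_->0$ on $\Xi$. It is conjugate to a product of the two matrices of $\cR(\xi)$, so by \eqref{eq:grow} its spectral radius exceeds $1$. Its negative eigenvalue is therefore less than $-1$, which proves the claim.

The map $\cR$ is continuous and fixes $(2,1,0,-1)$. Near this point $\delta_R-\Lambda\tau_R<0$, so \eqref{eq:trap} holds for $\cR^n(\xi)$. Applying Lemma \ref{le:lift} $n$ times gives an attractor of $f_\xi$ made of $2^n$ disjoint compact sets that are cyclically permuted. A small trapping region splits into $2^n$ parts in the same way, and this splitting persists under perturbation.
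\end{proof}

\section{Application to the boost converter}
\label{sec:boost}

\subsection{The model}

Deane's circuit \cite{De92} has resistance $R$, inductance $L$, capacitance $C$, input voltage $V_I$ and clock period $T$. We measure time in units of $T$, the voltage $v$ in units of $V_I$, and the current $u$ in units of $V_IT/L$. The equations become
\[
\text{switch closed: }\ \dot u=1,\ \ \dot v=-\gamma v;\qquad
\text{switch open: }\ \dot u=1-v,\ \ \dot v=\beta u-\gamma v,
\]
where $\gamma=T/(RC)$ and $\beta=T^2/(LC)$. The switch closes at integer times and opens when $u$ reaches the reference level $I$. We assume $0<\beta\le4$. Deane's values are $(\gamma,\beta)=(\frac5{12},\frac56)$.

Let $r=\re^{-\gamma}$ and $\phi(t)=\re^{-\gamma t/2}\sin(\omega t)/\omega$, where $\omega^2=\beta-\gamma^2/4$ may have either sign. Then $\phi>0$ on $(0,1]$. Put
\[
\phi_1=\phi(1),\qquad B=\phi'(1),\qquad \Psi=\int_0^1\phi\,dt.
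\]
Since $\phi''+\gamma\phi'+\beta\phi=0$, we have
\begin{equation}
1-\beta\Psi=B+\gamma\phi_1,\qquad B=r\Big(1-\beta\int_0^1\re^{\gamma t}\phi\,dt\Big)<r.
\label{eq:B}
\end{equation}
The time-one maps of the closed and open flows have Jacobian matrices
\[
E=\begin{bmatrix}1&0\\0&r\end{bmatrix},\qquad
\Phi=\begin{bmatrix}1-\beta\Psi&-\phi_1\\ \beta\phi_1&B\end{bmatrix},
\]
each with determinant $r$. The characteristic polynomial of $\Phi E$ is $\chi_0(z)=z^2-az+r^2$, where $a=(1+r)B+\gamma\phi_1$. It satisfies
\begin{equation}
\chi_0(1)=\beta D,\qquad D=(1-rB)\Psi+r\phi_1^2>0.
\label{eq:D}
\end{equation}

\subsection{The normal form in closed form}

At the border collision studied in \cite{FaSi23}, the period-$2T$ orbit reaches the reference level exactly at a clock pulse. The switch is therefore closed for one whole period and open for the next. For some $s$ the orbit passes through
\[
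\big(I-1,\tfrac{1+s}{r}\big)\ \to\ (I,1+s)\ \to\ \big(I-1,\tfrac{1+s}{r}\big).
\]
The open flow has its equilibrium at $(\gamma/\beta,1)$. With $J=I-\gamma/\beta$, the second step reads
\begin{equation}
\beta\Psi J+\phi_1s=1,\qquad \beta\phi_1J+Bs=\tfrac{1+s}{r}-1.
\label{eq:per}
\end{equation}
This has the unique solution
\begin{equation}
s=\frac{r\phi_1-(1-r)\Psi}{D},\qquad I=I^*=\frac\gamma\beta+\frac{1-\phi_1s}{\beta\Psi}.
\label{eq:s}
\end{equation}
We assume $s>0$, which says that the current falls once the switch opens. By \eqref{eq:xi} below, this is exactly the non-invertible case.

Near the first point of the orbit, the time-two map has two analytic pieces, separated by $x=0$ where $x=I-1-u$. For $x>0$ the switch opens once, just after time $1$. For $x<0$ it also opens just before time $1$. In the limit both openings occur at the state $(I^*,1+s)$, so they have the same saltation matrix \cite{DiBu08},
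\[
S=\begin{bmatrix}-s&0\\ \beta I^*&1\end{bmatrix},\qquad S^2=(1-s)S+s\,{\rm Id}.
\]
The right and left Jacobian matrices are thus $\Phi SE$ and $\Phi S^2E$. Taking traces and determinants, and eliminating $I^*$ with \eqref{eq:B} and \eqref{eq:per}, we obtain
\begin{equation}
\begin{aligned}
\tau_R&=1+rB-(1+s)\big(\tfrac1r+\gamma\phi_1\big),&\qquad\delta_R&=-sr^2,\\
\tau_L&=(1-s)\tau_R+sa,&\delta_L&=s^2r^2.
\end{aligned}
\label{eq:xi}
\end{equation}
In particular $\chi_L=(1-s)\chi_R+s\chi_0$.

In the variables $(x,v)$, the parameter $I$ enters only through a term $\beta I$ in the open equation for $v$. Hence $(b_1,b_2)=(\beta\Psi,\beta\phi_1)$, while $(a_{12},a_{22})=(r\phi_1,rB)$. So \eqref{eq:nondeg} holds with $c=\beta D$, and $\mu=\beta D(I-I^*)$ has the sign of $I-I^*$.

The following estimates are proved in Appendix \ref{sec:app}.

\begin{lemma}
\label{le:est}
Let $\gamma>0$, $0<\beta\le4$ and $s\ge0$. Then
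\begin{enumerate}
\item[(i)] $\gamma<1$ and $s<r$;
\item[(ii)] $\chi_R(-1)<0$;
\item[(iii)] if $s>0$ and $\alpha_+<0$, then $\lambda^2<3$ and $\tilde\lambda<\frac32$.
\end{enumerate}
\end{lemma}

\subsection{Classification of the bifurcation}

\begin{theorem}
\label{th:boost}
Let $\gamma>0$, $0<\beta\le4$ and $s>0$, and define $\alpha_\pm$ by \eqref{eq:alpha} and \eqref{eq:xi}. Suppose that $\alpha_+$, $\alpha_-$ and $\chi_L(-1)$ are non-zero, and let $I$ be sufficiently close to $I^*$. For $I>I^*$ the period-$2T$ orbit of the converter is a saddle, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\alpha_+<0$. The orbit is stable for $I<I^*$. For all $I>I^*$ there is a chaotic attractor within distance $O(I-I^*)$ of it.
\item[(b)] $\alpha_+>0$ and $\alpha_->0$. The orbit is stable for $I<I^*$, and a stable period-$4T$ orbit exists for $I>I^*$.
\item[(c)] $\alpha_-<0<\chi_L(-1)$. The orbit is stable for $I<I^*$, where it coexists with an unstable period-$4T$ orbit.
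\item[(d)] $\chi_L(-1)<0$. The orbit is already unstable for $I<I^*$.
\end{enumerate}
Moreover, for each $n$, whenever $\gamma$ and $\beta$ are sufficiently small, case (a) holds with an attractor having at least $2^n$ components. If $RT\le4L$, all four cases occur as $C$ alone is varied.
\end{theorem}

\begin{proof}
By Lemma \ref{le:est}, $0<\delta_L<-\delta_R<1$, and $A_R$ has eigenvalues $-\lambda<-1$ and $\sigma=sr^2/\lambda\in(0,r^2)$. So $\chi_R(1)>0$, and then $\chi_L(1)=(1-s)\chi_R(1)+s\beta D>0$. Thus the right fixed point exists for $\mu>0$ and is a saddle. The left fixed point exists for $\mu<0$, and is stable exactly when $\chi_L(-1)>0$.

We have $\alpha_++\alpha_-=2(1+\delta_L\delta_R)>0$. Also, if $\chi_L(-1)\le0$, then $\tau_L\le-(1+\delta_L)$ and $\tau_R<-(1+\delta_R)$, which give $\alpha_-<0$. So the four cases are exclusive and exhaustive, and $\chi_L(-1)>0$ in (a)--(c). In those cases \eqref{eq:LR} shows that the $LR$-cycle exists when $\mu\alpha_->0$. It is stable in (b) and is a saddle in (c). All these solutions are hyperbolic, so they persist for the converter.

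For (a), \eqref{eq:D} gives $a<1+r^2$, so
\[
\chi_L(\sigma)=s\chi_0(\sigma)>s(1-\sigma)(r^2-\sigma)>0.
\]
By Lemma \ref{le:est}(iii), $(\lambda^2-1)(\tilde\lambda-1)<1$. Theorem \ref{th:chaos}(i) now gives the chaotic attractor.

Since $D=1$ at $\gamma=\beta=0$, the quantities in \eqref{eq:xi} are analytic there. Up to errors $O((\gamma+\beta)^2)$,
\begin{gather*}
\phi_1=1-\tfrac\gamma2-\tfrac\beta6,\qquad B=1-\gamma-\tfrac\beta2,\qquad s=1-\gamma-\tfrac\beta{12},\\
\tau_R=-5\gamma-\tfrac{5\beta}{12},\qquad \delta_L=1-4\gamma-\tfrac\beta6.
\end{gather*}
Hence $\xi\to(2,1,0,-1)$ and
\[
\alpha_+=-2\gamma-\tfrac\beta2+O\big((\gamma+\beta)^2\big).
\]
This is negative for small $\gamma$ and $\beta$, so Theorem \ref{th:chaos}(ii) applies.

Finally, decreasing $C$ moves $(\gamma,\beta)$ outwards along the ray $\beta=(RT/L)\gamma$, starting in case (a). If $RT\le4L$, then by Lemma \ref{le:est}(i) the first zero of $s$ on this ray has $\gamma<1$ and $\beta<4$. There $\chi_L(-1)=\chi_R(-1)<0$, so (d) holds just before it. Just before the first zero of $\alpha_-$ we have (b), and just before the first zero of $\chi_L(-1)$ we have (c).
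\end{proof}

As a check, at Deane's values the formulas \eqref{eq:s} and \eqref{eq:xi} give $I^*\approx2.372$ and $\xi\approx(-0.273,0.114,-1.499,-0.222)$. This is case (b), and agrees with the values computed numerically in \cite{FaSi23}. Changing only the capacitor, from $12\,\mu$F to $60\,\mu$F, gives $\xi\approx(1.486,0.689,-0.441,-0.764)$ and $\alpha_+\approx-0.11$, which is case (a). Deane's circuit has $RT=2L$, and then $I^*\to\frac52$ as $C\to\infty$. The current stays near or above $\frac32$ on the attractor, so the transition to chaos takes place in continuous conduction, where the model is physically valid.

\section{Discussion}
\label{sec:disc}

The border collision of the boost converter depends on two dimensionless numbers, and three explicit functions of them decide its type. The two kinds of period-doubling reported in \cite{FaSi23} are cases (b) and (c). Case (a) contains the limit of small voltage ripple, and chaos begins exactly where the period-$4T$ orbit would first be born unstable. In that limit the attractor splits into many small pieces, which may explain the quasi-periodic appearance noted in \cite{ChTs97}.

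Theorem \ref{th:det} shows that the determinants obstruct stable periodicity only when neither piece contracts area. In particular, the curves of \cite{FaSi23} at which low-period regions vanish do not bound a regime free of stable cycles.

Some questions remain. Theorem \ref{th:boost} does not exclude further coexisting attractors, and we have not shown that the chaotic attractor is transitive. Nor have we treated circuits with $T^2>4LC$, or shown that each boundary between the four cases is a single curve.

\appendix
\section{Proof of Lemma \ref{le:est}}
\label{sec:app}

Write $p=\gamma\phi_1$. The product formula for the sine gives
\[
\frac{p}{1-r}=\prod_{j\ge1}\Big(1-\frac{\beta}{j^2\pi^2+\gamma^2/4}\Big),
\]
and therefore
\begin{equation}
\big(1-\tfrac\beta6\big)(1-r)\le p<1-r.
\label{eq:p}
\end{equation}

\paragraph{Part (i).}
Let $w=v-1$ along the open half of the critical orbit. Then $w''+\gamma w'+\beta w=0$, with $w(0)=s\ge0$ and $w(1)=\frac{1+s}r-1>0$. Also $\int_0^1w\,dt=1$, because the current falls by $1$. Since
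\[
\phi_1w(t)=w(0)\re^{-\gamma t}\phi(1-t)+w(1)\phi(t),
\]
we have $w>0$ on $(0,1]$. Let
\[
G(t)=\frac1\gamma\Big(t-\frac{\re^{\gamma t}-1}{\re^\gamma-1}\Big),\qquad m=\frac1{1-r}-\frac1\gamma.
\]
Then $G''-\gamma G'=-1$, $G(0)=G(1)=0$, $G'(0)=1-m$ and $G'(1)=-m$. On $(0,1)$ we have $0<G\le\frac18$. The lower bound is convexity of the exponential. The upper bound is Hoeffding's lemma \cite{Ho63}, namely $\ln(1-z+z\re^\gamma)\le\gamma z+\gamma^2/8$ for $z\in[0,1]$, applied with $z=(\re^{\gamma t}-1)/(\re^\gamma-1)$.

Multiplying the equation for $w$ by $G$ and integrating by parts gives $1=(1-m)w(0)+mw(1)+\beta\theta$, where $\theta=\int_0^1Gw\,dt\in(0,\frac18]$. That is,
\begin{equation}
(1+s)\Big(1+m\big(\tfrac1r-1\big)\Big)=2-\beta\theta.
\label{eq:key}
\end{equation}
Hence $m(\frac1r-1)=\re^\gamma-(\re^\gamma-1)/\gamma$ is less than $1$. This function increases with $\gamma$ and equals $1$ at $\gamma=1$, so $\gamma<1$. Next, $m-\frac12=\frac12\big(\coth\frac\gamma2-\frac2\gamma\big)\in(0,\frac\gamma{12})$, so $\frac12<m<\frac7{12}$. Now \eqref{eq:key} gives
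\begin{equation}
\frac{12r(2-\beta/8)}{7+5r}<1+s<\frac{4r}{1+r}.
\label{eq:sb}
\end{equation}
Since $4r\le(1+r)^2$, we obtain $s<r$.

\paragraph{Part (ii).}
For $t\in[0,1]$ we have $\re^{\gamma t}\phi(t)\ge\frac12\sin2t$, because $\omega^2\le4$. As $(1-\cos2)/4>\frac13$, \eqref{eq:B} gives $B\le r(1-\beta/3)$. By \eqref{eq:xi},
\[
-\chi_R(-1)=(1+s)\big(\tfrac1r+r^2+p\big)-2-r^2-rB.
\]
Using \eqref{eq:p}, \eqref{eq:sb} and $2-\beta/8\ge\frac32$, we find that $-(7+5r)\chi_R(-1)$ exceeds
\[
12\big(2-\tfrac\beta8\big)(1+r^3)+18r(1-r)\big(1-\tfrac\beta6\big)-(7+5r)\Big(2+r^2\big(2-\tfrac\beta3\big)\Big).
\]
This is affine in $\beta$, so it suffices to check the endpoints. At $\beta=0$ it equals $2(1-r)(5+9r-7r^2)>0$. At $\beta=4$ it equals $\frac43$ times
\[
3-3r-8r^2+11r^3=11r\big(r-\tfrac23\big)^2+\big(\tfrac{20}3r^2-\tfrac{71}9r+3\big).
\]
This is positive because the last quadratic has negative discriminant.

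\paragraph{Part (iii).}
Let $b=-\tau_R=\lambda-\sigma>0$. The assumption $\alpha_+<0$ gives
\begin{equation}
b\tau_L>(1-s^2r^2)(1+sr^2)>1-r^7,
\label{eq:prod}
\end{equation}
so $\tau_L>0$. From $\tau_L=s(a+b)-b$ and $s<r$ we get
\begin{equation}
\tau_L+(1-r)b<ra<r(1+r^2).
\label{eq:one}
\end{equation}
Substitute $B=(a-p)/(1+r)$ into \eqref{eq:xi}, and use the upper bounds in \eqref{eq:p} and \eqref{eq:sb}. This yields $(1+r)b<3-r+5rp-ra<H(r)-ra$, where $H(r)=3+4r-5r^2$. Adding the first inequality of \eqref{eq:one},
\begin{equation}
\tau_L+2b<H(r).
\label{eq:two}
\end{equation}

By \eqref{eq:prod}, \eqref{eq:one} and the inequality of arithmetic and geometric means,
\[
4(1-r)(1-r^7)<r^2(1+r^2)^2.
\]
The left side decreases with $r$ and the right side increases. At $r=0.7$ the left side exceeds $1.1$ and the right side is below $1.09$. So $r>0.7$. By concavity $H(r)\le5.45-3r<3.35$.

From \eqref{eq:two}, $b\tau_L<(5.45-3r)^2/8$. The matrix $A_RA_L$ has trace $-b\tau_L+s(1-s)r^2$ and determinant $-s^3r^4$. Hence
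\[
\tfrac23\,\tilde\chi_R\big(-\tfrac32\big)>\tfrac32-\tfrac18(5.45-3r)^2-\tfrac23r^7.
\]
The right side is concave in $r$, and positive at $r=0.7$ and $r=1$. Thus $\tilde\chi_R(-\frac32)>0$, so $\tilde\lambda<\frac32$.

Finally suppose $\lambda\ge\sqrt3$. Then $b=\lambda-sr^2/\lambda>\sqrt3-r^3/\sqrt3$, and \eqref{eq:two} gives
\[
0<\tau_L<H(r)-2\sqrt3+\tfrac{2}{\sqrt3}r^3.
\]
The right side decreases on $[0.7,1]$, is below $0.29$ at $r=0.7$, and is negative at $r=0.9$. So $r<0.9$ and $\tau_L<0.29$. Also $b<1.675$ by \eqref{eq:two}. Therefore $b\tau_L<0.49<1-0.9^7$, contradicting \eqref{eq:prod}. Hence $\lambda^2<3$. \qed

\end{document}
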